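\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bj}{\mathbf j}
\newcommand{\ii}{\mathrm i}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
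\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[An exact formula for Betti numbers]{An exact formula for the Betti numbers of moduli spaces of sheaves on $\bP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Manschot found a Rademacher-type series for the Euler numbers of moduli spaces of rank 2 sheaves on $\bP^2$, and Bringmann and Nazaroglu did the same in rank 3. We prove an absolutely convergent exact formula for each individual (intersection) Betti number, in every positive rank and for all Chern classes. A companion formula evaluates the Poincar\'e polynomials at all roots of unity. For coprime rank and degree we also find the asymptotic size of the Betti numbers, uniformly from the stable range up to the middle degree.
\end{abstract}
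\maketitle

\section{Introduction and Statement of Results}

According to the $S$-duality conjecture of Vafa and Witten \cite{VW}, Euler numbers of moduli spaces of sheaves on a surface are Fourier coefficients of modular objects. Modularity is also what allowed Rademacher \cite{Ra} to write the partition function as a convergent series of Bessel functions. In this paper we show that on $\bP^2$ every single Betti number is given by a series of this kind.

Let $\CM=\CM(r,d,c_2)$ be the moduli space of semistable sheaves on $\bP^2$ of rank $r\geq1$ with Chern classes $c_1=d$ and $c_2$. We write $e(x):=e^{2\pi\ii x}$, $q:=e(\tau)$, $w:=e(z)$, and
$$
n:=c_2-\frac{r-1}{2r}d^2-\frac r8,\qquad D:=2rc_2-(r-1)d^2-r^2+1 .
$$
If $(r,d)=1$, then $\CM$ is empty or smooth and projective of dimension $D$, its odd Betti numbers vanish, and we set
\begin{equation}\label{Omega}
\Om(n;z):=\frac{w^{-D/2}}{w^{1/2}-w^{-1/2}}\sum_{j\geq0}b_{2j}(\CM)\,w^j .
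\end{equation}
For general $(r,d)$ we let $\Om(n;z)$ be the rational refined Vafa--Witten invariant. It determines the intersection Betti numbers of $\CM$ by M\"obius inversion (see Section \ref{sec:gen}). We define
$$
f_{r,d}(z;\tau):=\sum_{c_2}\Om(n;z)\,q^n,\qquad
\Om(n;z)=:-\sum_{m\in\Z+\frac{1-D}2}c(m,n)\,w^m\quad(\im z>0).
$$
For $(r,d)=1$ and $m=j+\frac{1-D}{2}$ this means that $c(m,n)=b_0+b_2+\dots+b_{2j}$, so that
$$
b_{2j}(\CM)=c(m,n)-c(m-1,n).
$$

The functions $f_{r,d}$ were computed by G\"ottsche \cite{Go} for $r=1$, by Yoshioka \cite{Yo1,Yo2} for $r=2$, and by Manschot \cite{Ma} in general. Their residues at $z=0$ generate Euler numbers. For $r=2$, Bringmann and Manschot \cite{BM} identified this residue as a mixed mock modular form and derived an exact formula for its coefficients. Bringmann and Nazaroglu \cite{BN} extended the exact formula to $r=3$, where a mock modular form of depth two occurs. Non-holomorphic modular completions in higher rank are studied in \cite{Al,AMP,CM1,CM2}.

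Much less is known about the Betti numbers. In rank 1 there are exact formulas at roots of unity \cite{GGORS} and precise asymptotics \cite{BD,BM2,LZ}, which rest on the fact that $f_{1,0}$ is the inverse of a theta function. In higher rank, with $(r,d)=1$, each $b_{2j}(\CM)$ stabilizes as $c_2\to\infty$ \cite{CW,Man}. We know of no earlier exact formula for the Betti numbers in any rank $r\geq2$. The difficulty is that $f_{r,d}$ is mock modular of higher depth and also has poles at torsion points.

To state our results, let $\br=(r_1,\dots,r_\ell)$ be a composition of $r$ into positive integers. We put
\begin{gather*}
R_i:=r_1+\dots+r_i,\qquad \rho_i:=\tfrac12(R_{i-1}+R_i-r),\qquad \ip xy:=\sum_i r_ix_iy_i,\\
Q(x):=\tfrac12\ip xx,\qquad M_s:=\tfrac18(3s^3+s),\qquad M_\br:=\sum_iM_{r_i}=M_r-9Q(\rho).
\end{gather*}
Scalars are identified with constant vectors. The space $V:=\{v\in\R^\ell:\ip v1=0\}$ contains $\rho$ and carries the measure $dv:=\prod_{i<\ell}d(v_i-v_{i+1})$. Sums over $\bd$ run through the $\bd\in\Z^\ell$ with $0\leq d_i<r_i$, and $\nu=\nu(\bd)$ is the vector with $\nu_i:=\frac12-\frac{d_i}{r_i}$. Writing $\{\cdot\}$ for the fractional part, we let
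$$
\oK_{\br,d}(x):=\int_0^1\prod_{i<\ell}\left(\frac{e\left(\{dR_i/r\}(x_i-x_{i+1})\right)}{1-e(x_i-x_{i+1})}-\xi\,\mathbf 1_{r\mid dR_i}\right)d\xi .
$$
For $(r,d)=1$ this is a plain product. Given coprime $h$ and $k\geq1$, we fix $h'$ with $hh'\equiv-1\pmod k$ and set
\begin{equation}\label{JT}
J:=k\tau-h,\qquad T:=-\frac1{kJ},\qquad \tau':=\frac{h'}k+T,\qquad z':=\frac zJ .
\end{equation}
Dedekind's eta-function satisfies $\eta^6(\tau')=\psi_{h,k}J^3\eta^6(\tau)$ with a fourth root of unity $\psi_{h,k}$. We define
$$
G^{h,k}_{\br,\bd}(u):=\frac{\psi_{h,k}^r}{\sqrt r}\left(\frac\ii k\right)^{\ell}\sum_{p}(-1)^{\ip{p-\nu}1}\,
e\!\left(\frac{hQ(p)+\ip p\nu-h'Q(\nu)}k\right)\oK_{\br,d}\!\left(\frac{hp+\nu+u}k\right),
$$
where $p$ runs through $\{0,\dots,k-1\}^\ell+\frac12-\frac dr$.

The principal parts come from explicit Appell sums $H^\alpha_{r,d}(z;\tau)$, which are defined in \eqref{Halpha} for $\alpha\in\R$. We abbreviate $H^\alpha_{\br,\bd}:=\prod_iH^\alpha_{r_i,d_i}$, and for $\alpha\in\Q$ we expand
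\begin{equation}\label{phi}
e\left(-M_\br(\alpha^2\tau+2\alpha\beta)\right)H^\alpha_{\br,\bd}(\alpha\tau+\beta;\tau)=\sum_\lambda\phi^\alpha_{\br,\bd,\lambda}(\beta)\,q^{-\lambda}.
\end{equation}
The $\lambda$ are rational with bounded denominators and satisfy $\lambda\leq r/8$. The coefficients are rational functions of a root of $e(\beta)$. Next, let
$$
\mathcal I_{\sigma,k}(\lambda,N):=\left(\frac\lambda N\right)^{\sigma/2}I_\sigma\!\left(\frac{4\pi}k\sqrt{\lambda N}\right)\quad\text{if }\lambda>0,
$$
which is entire in $N$, and let $\mathcal I_{\sigma,k}(\lambda,N):=0$ if $\lambda\leq0$. Finally, with $N:=n+mk\beta-M_rk^2\beta^2$, we set
\begin{multline}\label{R}
\CR^{h,k}_\sigma(\alpha,\beta):=\sum_{\br,\bd}\sum_{\lambda>0}
e\!\left(\frac{m\alpha-nh-(\lambda+M_\br\alpha^2)h'}k\right)\phi^\alpha_{\br,\bd,\lambda}\!\left(\beta-\frac{\alpha h'}k\right)\\
\times\int_VG^{h,k}_{\br,\bd}(3\alpha^-\rho+\ii v)\,e^{-6\pi\beta\ip\rho v}\,\mathcal I_{\sigma,k}(\lambda-Q(v),N)\,dv .
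\end{multline}
The symbol $\alpha^-$ means that we use $\alpha-\varepsilon$ in this place and take the limit of the integral as $\varepsilon\to0^+$. Thus \eqref{R} is a finite sum of Bessel integrals over compact ellipsoids. Let $\mathcal T_r$ be the set of $(a,b)\in\Q^2$ with $a>0$ and $0\leq b<1$ whose order in $\Q^2/\Z^2$ is at most $r$.

\begin{theorem}\label{th:betti}
For all $r\geq1$, $d,c_2\in\Z$, and $m\in\Z+\frac{1-D}2$, we have
$$
c(m,n)=4\pi^2\sum_{k=1}^\infty\frac1{\sqrt k}\sum_{\substack{0\leq h<k\\(h,k)=1}}\ \sum_{(a,b)\in\mathcal T_r}\ \Res_{\beta=a/k}\CR^{h,k}_{5/2}(-ah-bk,\beta).
$$
The series converges absolutely, and its $k$th term is $O_{r,m,n,\varepsilon}(k^{-3/2+\varepsilon})$. The identity remains true if $\mathcal T_r$ is replaced by its finite subset on which $\frac r2a^2-ma\leq n+\frac r4$.
\end{theorem}

The real torsion points, which are left out of $\mathcal T_r$, give the Poincar\'e polynomials at roots of unity. We write $\CT$ for the constant term of a Laurent series.

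\begin{theorem}\label{th:roots}
Let $x\in\Q$, and take $m=0$ in \eqref{R}. With $h$ as above, we have the absolutely convergent expansions
\begin{align*}
\CT_{z=x}\Om(n;z)&=2\pi\sum_{k=1}^\infty\frac1{\sqrt k}\sum_h\CT_{\beta=0}\CR^{h,k}_{3/2}(-kx,\beta),\\
2\pi\ii\Res_{z=x}\Om(n;z)&=-4\pi^2\sum_{k=1}^\infty\frac1{\sqrt k}\sum_h\Res_{\beta=0}\CR^{h,k}_{5/2}(-kx,\beta).
\end{align*}
\end{theorem}

The estimates behind these formulas also determine the size of the Betti numbers. By Poincar\'e duality it is enough to consider $2j\leq D$.

\begin{theorem}\label{th:asymp}
Let $(r,d)=1$. As $j\to\infty$ we have, uniformly for all $c_2$ with $D\geq2j$,
$$
b_{2j}(\CM)=\frac{\pi\,e^{\pi\sqrt{2j}}}{16j^2}\left(1+e^{-\pi(D-2j)/\sqrt{8j}}\right)^{-2}\left(1+O_r\!\left(j^{-1/4}\log^6j\right)\right).
$$
\end{theorem}

\noindent Some remarks are in order.
\begin{enumerate}
\item For $x=0$, the left-hand side of the second formula in Theorem \ref{th:roots} is the rational Euler number. The cases $r=2$ and $r=3$ are the quantities expanded in \cite{BM} (up to a factor 3) and \cite{BN}.
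\item The functions in \eqref{phi} depend only on $\alpha$ modulo $2$, and in Theorem \ref{th:betti} the denominator of $\alpha$ is at most $r$. Hence all Betti numbers in rank $r$ are expressed through one finite list of rational functions.
\item For $j\geq1$ and $m=j+\frac{1-D}2$, the term $k=1$, $(a,b)=(\frac1r,0)$ of Theorem \ref{th:betti} equals $2\pi(8j-1)^{-5/4}I_{5/2}(\frac\pi2\sqrt{8j-1})$. This is the first Rademacher term for the $j$th coefficient of $\eta^{-3}$, which is the stable value of $b_0+\dots+b_{2j}$.
\item The main term in Theorem \ref{th:asymp} depends on $\CM$ only through its dimension. For $\mu=o(D^{3/4})$ it gives
$$
b_{D\pm2\mu}(\CM)\sim\frac{\pi e^{\pi\sqrt D}}{16D^2}\sech^2\left(\frac{\pi\mu}{2\sqrt D}\right)\qquad\left(\mu\in\Z+\tfrac D2\right).
$$
So the logistic profile found in \cite{BD} for rank 1 persists in every rank.
\end{enumerate}

The paper is organized as follows. In Section \ref{sec:gen} we rewrite Manschot's formula with an auxiliary elliptic variable. In Section \ref{sec:exact} we derive the transformation law of $f_{r,d}$ and prove Theorems \ref{th:betti} and \ref{th:roots} by the Circle Method. Theorem \ref{th:asymp} is proved in Section \ref{sec:asymp}.

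\section{Generating functions of Poincar\'e polynomials}\label{sec:gen}

Let $\mathfrak M$ be the stack of slope semistable torsion free sheaves with invariants $(r,d,c_2)$. Let $P(\mathfrak M)$ be its virtual Poincar\'e function, normalized by $P(\mathbb A^1)=w$, and put
$$
H_{r,d}(z;\tau):=\sum_{c_2}w^{(1-D)/2}P(\mathfrak M)\,q^n .
$$
This depends only on $d$ modulo $r$. The series $f_{r,d}$, and with them the invariants $\Om$, are defined by
\begin{equation}\label{log}
\sum_{l\geq1}f_{lr_0,ld_0}X^l=\log\Big(1+\sum_{l\geq1}H_{lr_0,ld_0}X^l\Big)\qquad\text{for }(r_0,d_0)=1 .
\end{equation}
For a Chern character $\Gamma$, let $\Omega_\Gamma(z)$ be the right-hand side of \eqref{Omega} formed with intersection Betti numbers, and let $\Omega_\Gamma=0$ if there is no stable sheaf. By Manschot and Mozgovoy \cite[Theorem 1.1 and Section 4]{MM},
$$
\Om_\Gamma(z)=\sum_{l\mid\Gamma}\frac{(-1)^{(l-1)(D(\Gamma/l)+1)}}l\,\Omega_{\Gamma/l}(lz).
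$$
This relation gives the geometric meaning of $c(m,n)$ for $(r,d)>1$. It is not used in the proofs.

Let $\Lambda:=\Z+\Z\tau$ and
\begin{gather*}
\vartheta(z):=\sum_{j\in\Z}(-1)^jq^{\frac12(j+\frac12)^2}w^{j+\frac12},\qquad
Z_s:=\frac{\eta^{2s-3}}{\vartheta(z)^2\cdots\vartheta((s-1)z)^2\,\vartheta(sz)},\\
\Theta_l:=\sum_{\substack{a\in(\Z-l/r)^r\\ a_1+\dots+a_r=0}}q^{\frac12\sum a_j^2}\,w^{\sum ja_j}.
\end{gather*}
For $\alpha\in\R$, let $\kappa_i$ be the least element of $dR_i/r+\Z$ which is at least $\frac32\alpha R_i(r-R_i)$, and set
$$
K^\alpha_{\br,d}(x):=\prod_{i<\ell}\frac{e(\kappa_i(x_i-x_{i+1}))}{1-e(x_i-x_{i+1})}.
$$
For $\alpha=0$ this is the kernel in Zagier's solution \cite{Za} of the Harder--Narasimhan recursion. Note that $K^\alpha=K^{\alpha-\varepsilon}$ for small $\varepsilon>0$. Both $K^\alpha$ and $\oK$ depend only on the differences of the $x_i$, and both are multiplied by $e(dr_i/r)$ under $x_i\mapsto x_i+1$.

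Our geometric input is the following formula of Manschot \cite[Section 4 and Proposition 4.1]{Ma}, whose $w^2$ is our $w$. It combines a theorem of Mozgovoy \cite{Mo} with the wall-crossing and blow-up formulas. For all $d,l\in\Z$,
\begin{equation}\label{Manschot}
\frac{\Theta_l}{\eta^r}H_{r,d}=\sum_\br\prod_iZ_{r_i}\sum_{\substack{\bj\in\Z^\ell\\ \ip\bj1=d+l}}q^{Q(\bj)-\frac{(d+l)^2}{2r}}\,w^{\ip\bj\rho}\,K^0_{\br,d}(\tau\bj-2z\rho).
\end{equation}

We now define
\begin{align}
A^\alpha_{\br,d}(x)&:=\sum_{p\in\Z^\ell+\frac12-\frac dr}(-1)^{\ip{p-\frac12}1}q^{Q(p)}e(\ip px)\,K^\alpha_{\br,d}(x+\tau p-3z\rho),\label{A}\\
\Phi_s(x)&:=\eta^sZ_s\prod_{j=1}^s\vartheta\left(x+\left(j-\tfrac{s+1}2\right)z\right)^{-1},\notag\\
H^\alpha_{r,d}(z;\tau)&:=\sum_\br A^\alpha_{\br,d}(t+z\rho)\prod_i\Phi_{r_i}(t+z\rho_i).\label{Halpha}
\end{align}
Here $t\in\C$ is an auxiliary variable, and Proposition \ref{prop:trans} shows that \eqref{Halpha} does not depend on it. Appell functions with similarly shifted numerators occur in \cite{CM1}. We let $\oA_{\br,d}$ be the sum \eqref{A} with $\oK$ in place of $K^\alpha$.

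\begin{proposition}\label{prop:gen}
For every $t$, we have $H_{r,d}=H^0_{r,d}$ and
\begin{equation}\label{f}
f_{r,d}(z;\tau)=\sum_\br\oA_{\br,d}(t+z\rho)\prod_i\Phi_{r_i}(t+z\rho_i).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{Manschot} by $(-1)^lq^{(l+r/2)^2/(2r)}e((l+r/2)t)$ and sum over $l$. On the left, the $\Theta_l$ combine to $\prod_{j=1}^r\vartheta(t+(j-\frac{r+1}2)z)$. On the right, the substitution $p=\bj+\frac12-\frac dr$ produces $A^0_{\br,d}(t+z\rho)$. This gives the first claim.

Next expand the product in $\oK$. We obtain a sum over all ways of cutting $\br$ into $g\geq1$ consecutive blocks at places where $r\mid dR_i$. Each term is the product of the kernels $K^0$ of the blocks, with weight $\int_0^1(-\xi)^{g-1}d\xi=(-1)^{g-1}/g$. The restriction of $\rho$ to a block differs from the vector $\rho$ of that block by a constant, which only changes $t$. By the first claim, the right-hand side of \eqref{f} is therefore the coefficient of the logarithm \eqref{log}.
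\end{proof}

\section{Exact formulas for $c(m,n)$}\label{sec:exact}

From now on $y:=\im\tau$, and $\|\cdot\|$ is the distance to the nearest integer. Implied constants, and constants called $C$, may depend on $r$.

\subsection{Some transformation formulas}
As in Zwegers' treatment of the Lerch sum \cite{Zw}, we compare functions with the same elliptic behavior and the same residues. Fix $(z,\tau)$, and for $x\in\C^\ell$ put $\xi:=x-3z\rho$. Let $\CV_\br$ be the space of meromorphic functions $F$ such that $F(x)\prod_i\vartheta(x_i)^{-r_i}$ is $\Lambda$-periodic in each variable and $F(x)\prod_{i<\ell}\vartheta(\xi_i-\xi_{i+1})$ is entire. Let $\br/i$ be obtained from $\br$ by merging $r_i$ and $r_{i+1}$. In the coordinates $\xi$ we define
$$
\res_iF:=\big[(1-e(\xi_i-\xi_{i+1}))F\big]_{\xi_i=\xi_{i+1}}.
$$
The entry of $\rho$ at the merged part is the weighted mean of $\rho_i$ and $\rho_{i+1}$, so $\res_i$ maps $\CV_\br$ to $\CV_{\br/i}$. We call a family $F_\br\in\CV_\br$, indexed by the compositions of $r$, \emph{coherent} if $\res_iF_\br=F_{\br/i}$ for all $\br$ and $i$. The families $A^\alpha_{\br,d}$ and $\oA_{\br,d}$ are coherent, since $\res_i$ picks out the terms of \eqref{A} with $p_i=p_{i+1}$.

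For irrational $\alpha$ and $F\in\CV_\br$ we set
$$
L_\bd(F):=(-1)^{\sum d_i}q^{-Q(\nu)}\int_{3(z-\alpha\tau)\rho-\tau\nu+[0,1]^\ell}F(x)\,e(-\ip\nu x)\,dx .
$$
The integrand is $\Z^\ell$-periodic, and it has no poles on the contour because $\alpha\notin\Q$.

\begin{lemma}\label{lem:exp}
If $\alpha$ is irrational and $(F_\br)$ is coherent, then
$$
F_\br(x)=\sum_{\br=(\br^1,\dots,\br^g)}\ \sum_\bd L_\bd(F_\bs)\prod_{j=1}^gA^\alpha_{\br^j,d_j}(x^j).
$$
Here $\br$ and $x$ are cut into consecutive blocks in all possible ways, $\bs$ is the composition formed by the block sums, and $0\leq d_j<s_j$.
\end{lemma}

\begin{proof}
We first show that the functionals $L_\bd$ on $\CV_\br$ kill each product in which some block has two or more parts. The argument is a form of Langlands' combinatorial lemma. The integral factors over the blocks. Each block is integrated over its own contour, up to a translation by a constant vector which plays no role below. It thus suffices to treat $A^\alpha_{\br,d}$ with $\ell\geq2$.

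Fix $p$ and put $\zeta:=p-\nu-3\alpha\rho$. On the contour, the argument $Y=x+\tau p-3z\rho$ of the kernel satisfies $\im(Y_i-Y_{i+1})=(\zeta_i-\zeta_{i+1})y\neq0$. The $i$th factor is therefore a geometric series in the terms $e(n_i(Y_i-Y_{i+1}))$ with $n_i\in\kappa_i+\Z$. Here $n_i\geq\kappa_i$ if $\zeta_i>\zeta_{i+1}$, and $n_i<\kappa_i$ otherwise. A term survives the integration only if $r_i(p_i-\nu_i)+n_i-n_{i-1}=0$ for all $i$, where $n_0=n_\ell=0$. In that case
$$
S_i:=\sum_{j\leq i}r_j\zeta_j=\tfrac32\alpha R_i(r-R_i)-n_i .
$$
Hence $S_\ell=0$, and $S_i(\zeta_i-\zeta_{i+1})\leq0$ for all $i<\ell$. This is impossible, since by partial summation these numbers add up to $2Q(\zeta)>0$.

The remaining products $\prod_iA^\alpha_{(r_i),d_i}(x_i)$ are classical theta functions. They form a basis of the entire functions in $\CV_\br$, dual to the $L_\bd$. So both sides of the lemma have the same image under every $L_\bd$. Moreover $\res_i$ kills the terms with a cut between $i$ and $i+1$, and it maps the others to the corresponding terms for $\br/i$. By induction on $\ell$, the difference of the two sides has no residues. It is therefore entire, and hence zero.
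\end{proof}

\begin{proposition}\label{prop:trans}
The functions $H^\alpha_{r,d}$ are independent of $t$. For irrational $\alpha$ we have, in the notation \eqref{JT} and with $u=3\alpha\rho+\ii v$,
\begin{equation}\label{trans}
f_{r,d}(z;\tau)=\frac{e(-M_rz'^2/T)}{\sqrt{-\ii T}}\sum_{\br,\bd}H^\alpha_{\br,\bd}(z';\tau')\int_Ve\big(3z'\ip\rho u-TQ(u)\big)\,G^{h,k}_{\br,\bd}(u)\,dv .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi_s$ is $\eta^{-6s}$ times $3s-1$ factors $\eta^3/\vartheta$. Each such factor has weight $1$, index $-\frac12$, and trivial multiplier. With $x':=x/J$ this gives
$$
\Phi_s(x,z;\tau)=\psi_{h,k}^s\,J\,e\left(\tfrac kJ\left(\tfrac s2x^2+M_sz^2\right)\right)\Phi_s(x',z';\tau').
$$
Define
$$
F_\br(x'):=J^\ell\,e\left(\tfrac kJ\left(Q(x)+M_\br z^2\right)\right)\oA_{\br,d}(x,z;\tau).
$$
By the transformation law of $\vartheta$, this lies in the space $\CV_\br$ attached to $(z',\tau')$. The expression $Q(x)+M_\br z^2=Q(\xi)+3z\ip\xi\rho+M_rz^2$ is compatible with merging, and passing from $\xi$ to $\xi/J$ divides $\res_i$ by $J$. So the family $(F_\br)$ is coherent. Inserting Lemma \ref{lem:exp} into \eqref{f} and summing over the compositions of each block, we find
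\begin{equation}\label{trans0}
f_{r,d}(z;\tau)=\psi_{h,k}^r\sum_{\br,\bd}L_\bd(F_\br)\prod_iH^\alpha_{r_i,d_i}(z';\tau'),
\end{equation}
where the $i$th factor has auxiliary variable $t/J+z'\rho_i$.

The left-hand side of \eqref{trans0} is independent of $t$. By induction on $r$, so are the terms with $\ell\geq2$. As $d$ runs modulo $r$, the function $F_{(r)}$ runs through a basis of $\CV_{(r)}$, so the coefficients of the terms with $\ell=1$ form an invertible matrix. This proves the first claim for irrational $\alpha$. It follows for all $\alpha$ because $H^\alpha=H^{\alpha-\varepsilon}$.

It remains to compute $L_\bd(F_\br)$. In the $p$th term of $\oA_{\br,d}$ we substitute $W:=x'+p/k+T\nu$ and $u:=(3z'\rho-W)/T$. Using $\tau=(h+J)/k$ and $kJ=-1/T$, we get
\begin{gather*}
\tfrac kJQ(x)+\tau Q(p)+\ip px-\ip\nu{x'}-\tau'Q(\nu)=\frac{hQ(p)+\ip p\nu-h'Q(\nu)}k-\frac{Q(W)}T,\\
x+\tau p-3z\rho=\frac{hp+\nu+u}k .
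\end{gather*}
Under $p_i\mapsto p_i+k$, the summand of $G^{h,k}_{\br,\bd}(u)$ is multiplied by $(-1)^{r_i(h+1)(k+1)}=1$. The sum over each class of $p$ modulo $k$ therefore unfolds the integral to $W\in3(z'-\alpha T)\rho+\R^\ell$. The Gaussian integral along the constant vectors equals $\sqrt{-\ii T/r}$. Hence
\begin{equation}\label{L}
\psi_{h,k}^rL_\bd(F_\br)=\frac{e(-M_\br z'^2/T)}{(-\ii T)^{\ell-1/2}}\int_Ve\left(-\frac{Q(v+3(z'-\alpha T)\rho)}T\right)G^{h,k}_{\br,\bd}\left(3\alpha\rho-\frac vT\right)dv .
\end{equation}

Finally we replace $v$ by $(-\ii T)^\theta v$ and let $\theta$ go from $0$ to $1$. The Gaussian decays throughout. The poles of $G^{h,k}_{\br,\bd}$ lie on the hyperplanes
\begin{equation}\label{Gpoles}
u_i-u_{i+1}\in\tfrac1{r_ir_{i+1}}\Z,
\end{equation}
while $u_i-u_{i+1}$ runs along a non-horizontal line through an irrational number. So no pole is met, and the integral is unchanged. Expanding $Q(W)=Q(3z'\rho-Tu)$ now gives \eqref{trans}.
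\end{proof}

Since $t$ is arbitrary, $f_{r,d}$ and the $H^\alpha_{s,d}$ with $s\leq r$ are holomorphic in $(z,\tau)$ as long as $z$ lies outside
$$
\CP_\tau:=\bigcup_{1\leq s\leq r}\tfrac1s\Lambda .
$$
Replacing $p$ by $p+4\rho$ in \eqref{A} shows that $H^{\alpha+2}_{r,d}(z+2\tau;\tau)=e(4M_r(z+\tau))H^\alpha_{r,d}(z;\tau)$. This is the periodicity mentioned in Remark (2).

\subsection{Some estimates}
We put $\delta(z;\tau):=\min(1,\dist(z,\CP_\tau))$. We repeatedly use that
\begin{equation}\label{geo}
\frac{e(\kappa Y)}{1-e(Y)}\ll1+\frac1{\dist(Y,\Z)}\qquad(0\leq\kappa\leq1,\ Y\in\C).
\end{equation}

\begin{lemma}\label{lem:H}
Let $y\geq\frac12$, $a:=\im z/y$, and $\delta:=\delta(z;\tau)$.
\begin{enumerate}
\item If $|\alpha-a|\leq1/y$, then $H^\alpha_{r,d}(z;\tau)\ll\delta^{-C}|q|^{M_ra^2-\frac r8+\frac r{16}\|a\|}$.
\item Both $H_{r,d}(z;\tau)$ and $f_{r,d}(z;\tau)$ are $\ll\delta^{-C}|q|^{\frac r2a^2-\frac r4}$.
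\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\im t=\theta y$, where $\theta$ minimizes
$$
\Sigma_0:=\sum_{j=1}^r\left\|\theta+\tfrac12+\left(j-\tfrac{r+1}2\right)a\right\|^2 .
$$
We then choose $\re t$ so that all $t+(j-\frac{r+1}2)z$ have distance $\gg1$ from $\Lambda$. For $\im x=\gamma y$, the triple product gives
$$
|\vartheta(x)|\asymp\min(1,\dist(x,\Lambda))\,|q|^{\frac12\|\gamma+\frac12\|^2-\frac12\gamma^2}.
$$
Applying $\|\gamma+\frac12\|^2\leq\frac14-\frac12\|\gamma\|$ to the factors of the $Z_{r_i}$, we obtain
\begin{equation}\label{Phibound}
\prod_i\Phi_{r_i}(t+z\rho_i)\ll\delta^{-C}|q|^{Q(\theta+a\rho)+M_\br a^2-\frac r8+\frac12(\Sigma_1-\Sigma_0)},
\end{equation}
where $\Sigma_1:=\frac12\sum_i\sum_{j=1}^{r_i}(\|ja\|+\|(j-1)a\|)$. By \eqref{geo}, the sums $A^0_{\br,d}$ and $\oA_{\br,d}$ at $t+z\rho$ are $\ll\delta^{-C}|q|^{-Q(\theta+a\rho)}$. Since $\Sigma_0\leq r/4$ and $M_\br\geq r/2$, this proves (2).

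For (1), note that $K^\alpha(Y)$ is $e(-3\alpha\ip\rho Y)$ times factors of the form \eqref{geo}. With $\zeta:=p+\theta-2a\rho$, the $p$th term of $A^\alpha_{\br,d}(t+z\rho)$ is thus $\ll\delta^{-C}|q|^E$, where
$$
E=Q(\zeta)+3(a-\alpha)\ip\rho\zeta+9a^2Q(\rho)-Q(\theta+a\rho).
$$
Summing over $p$ and using $|a-\alpha|\leq1/y$ gives
$$
A^\alpha_{\br,d}(t+z\rho)\ll\delta^{-C}|q|^{\frac12\Sigma_2+9a^2Q(\rho)-Q(\theta+a\rho)},\qquad
\Sigma_2:=\sum_ir_i\left\|\theta+\tfrac12-\tfrac dr-2a\rho_i\right\|^2 .
$$
In view of \eqref{Phibound}, it remains to show that
\begin{equation}\label{ineq}
\Sigma_0\leq\Sigma_1+\Sigma_2-\tfrac r8\gamma,\qquad\text{where }\gamma:=\|a\| .
\end{equation}

If $\gamma=0$, then $\Sigma_0=0$ and we are done, so let $\gamma>0$. As $2\rho_i\in\Z$, we have $\Sigma_2=\sum r_i\|x_i\|^2$ with $x_i=x_0+2\gamma\rho_i$ for some real $x_0$. The intervals $[x_i-r_i\gamma,x_i+r_i\gamma]$ tile an interval of length $2r\gamma$. By the choice of $\theta$, the integral of $\|x\|^2$ over any interval of length $r\gamma$ is at least $\gamma\Sigma_0$. The inequality $\|x_i+x\|^2+\|x_i-x\|^2\leq2\|x_i\|^2+2\|x\|^2$ therefore yields
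$$
\Sigma_0\leq\Sigma_2+\frac1\gamma\sum_i\int_0^{r_i\gamma}\|x\|^2\,dx .
$$
Put $s_j:=\|j\gamma\|+\|(j-1)\gamma\|$, so that $s_j\geq\gamma$. Using $\|x\|^2\leq\frac12\|x\|$ and comparing $\|x\|$ with its value at the nearer endpoint, we find
$$
\frac1\gamma\int_{(j-1)\gamma}^{j\gamma}\|x\|^2dx\leq\frac{s_j}4+\frac\gamma8\leq\frac{s_j}2-\frac\gamma8 .
$$
Summation gives \eqref{ineq}.
\end{proof}

In particular, part (1) shows that $\lambda\leq r/8$ in \eqref{phi}.

\begin{lemma}\label{lem:f}
Suppose that $\im T\geq\frac12$, and write $z'=\alpha_0T+\beta_0$ with $\alpha_0,\beta_0\in\R$. Then
$$
f_{r,d}(z;\tau)\ll\frac{(\log2k)^{r-1}}{\sqrt k}\left(\frac{|T|}{\delta(z';\tau')}\right)^C\exp\left(\frac{\pi r}8\left(2-\|\alpha_0\|\right)\im T-\pi r\frac{(\im z)^2}y\right).
$$
\end{lemma}

\begin{proof}
We use \eqref{trans0} and \eqref{L}. Choose an irrational $\alpha$ with $|\alpha-\alpha_0|\leq1/|T|$ such that, for every $\br$, the point $3\alpha\rho$ has distance $\gg1/|T|$ from the hyperplanes \eqref{Gpoles}. The contour in \eqref{L} then has distance $\gg|T|^{-2}$ from them.

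In $G^{h,k}_{\br,\bd}$ we first sum over the translates $p+j$ by constant vectors, with $j$ modulo $k$. The kernel does not change, and we get a Gauss sum with quadratic term $hrj^2/(2k)$. Its squared modulus is at most $k\cdot\#\{j\bmod k:k\mid hrj\}\leq rk$. The differences $p_i-p_{i+1}$ run independently modulo $k$, and by \eqref{geo} each of them contributes $\ll k(\log2k+|T|^2)$. Thus on the contour
$$
G^{h,k}_{\br,\bd}\ll k^{-1/2}(\log2k)^{r-1}|T|^C .
$$

Next, $\im(-1/T)=k^2y$ and $\im z=\beta_0ky$. It follows that
\begin{gather*}
\im\left(-\frac{z'^2}T\right)=\frac{(\im z)^2}y-\alpha_0^2\im T,\\
\im\left(-\frac{Q(v+3(z'-\alpha T)\rho)}T\right)=Q(v+3\beta_0\rho)\frac{\im T}{|T|^2}+O(1).
\end{gather*}
By the second identity, the Gaussian in \eqref{L} has $L^1$-norm $\ll|T|^C$. We now apply Lemma \ref{lem:H} (1) to each factor in \eqref{trans0}. The terms $M_\br\alpha_0^2\im T$ cancel, and $M_\br\geq r/2$ gives the claim.
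\end{proof}

Let $\mathcal C_{h,k}$ be the Ford circle $\im T=1$, oriented clockwise. All Ford circles lie in the set $\mathcal E$ of those $\tau$ for which every non-zero vector of $\Lambda$ has length at least $\sqrt y$. Let $\tau\in\mathcal E$. Then $y\leq1$, and a reduced basis of $\Lambda$ has lengths between $\sqrt y$ and $2\sqrt{y/3}$. One of its two vectors makes an angle of at least $\pi/6$ with the real axis. Taking $\pm J$ to be this vector, we have $k\asymp y^{-1/2}$, $\frac34\leq\im T\leq1$, and $|T|\leq2$. Since $\CP_{\tau'}=\CP_\tau/J$, Lemma \ref{lem:f} gives
\begin{equation}\label{minor}
f_{r,d}(z;\tau)\ll_\varepsilon y^{\frac14-\varepsilon}e^{-\pi r(\im z)^2/y}\qquad\text{for }\tau\in\mathcal E,\ \dist(z,\CP_\tau)\gg\sqrt y .
\end{equation}

Our last estimate justifies the limit in \eqref{R}. For $\varphi\in C^1(V)$ we let $|\varphi|_*:=\sup_ve^{|v|}(|\varphi(v)|+|\nabla\varphi(v)|)$.

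\begin{lemma}\label{lem:limit}
Fix $h,k,\br,\bd$ and $\alpha\in\Q$. If $|\varphi|_*<\infty$, then the integrals
$$
\int_VG^{h,k}_{\br,\bd}(3(\alpha-\varepsilon)\rho+\ii v)\,\varphi(v)\,dv
$$
converge as $\varepsilon\to0^+$, and they are $O(|\varphi|_*)$ uniformly for small $\varepsilon$.
\end{lemma}

\begin{proof}
Put $U_i:=v_i-v_{i+1}$ and $\varepsilon_i:=\frac32\varepsilon(r_i+r_{i+1})$. We subtract the poles at $U_i=0$ from the factors of the kernel. Then $G^{h,k}_{\br,\bd}$ becomes a finite linear combination of products of functions of a single $U_i$. Each of these is bounded and convergent as $\varepsilon\to0$, or equals $\varepsilon_i/(\varepsilon_i^2+U_i^2)$, or equals $U_i/(\varepsilon_i^2+U_i^2)$. The second type is $\pi$ times an approximate identity. If the third type occurs for $i\in I$, then we may antisymmetrize $\varphi$ in these variables. The result is $\ll|\varphi|_*e^{-|v|/C}\min(1,|U_i|)$ for each $i\in I$, and hence $\ll|\varphi|_*e^{-|v|/C}\prod_{i\in I}|U_i|^{1/\ell}$. The claim follows by dominated convergence.
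\end{proof}

\subsection{Proof of Theorems \ref{th:betti} and \ref{th:roots}}
Suppose that $g$ is holomorphic on the upper half-plane, that $g(\tau)q^{-n}$ has period $1$, and that $g\ll y^{1/4-\varepsilon}$ on $\mathcal E$. The circle $\mathcal C_{h,k}$ has diameter $k^{-2}$, so
\begin{equation}\label{kterm}
\sum_h\int_{\mathcal C_{h,k}}|g(\tau)q^{-n}|\,|d\tau|\ll k^{-\frac32+2\varepsilon}.
\end{equation}
Rademacher's paths \cite{Ra} from $\ii$ to $\ii+1$ consist of arcs of Ford circles, and as the Farey order grows these arcs exhaust the circles. By dominated convergence,
\begin{equation}\label{circle}
\int_\ii^{\ii+1}g(\tau)q^{-n}d\tau=\sum_{k=1}^\infty\sum_h\int_{\mathcal C_{h,k}}g(\tau)q^{-n}d\tau .
\end{equation}

As for Jacobi forms of negative index \cite{BCR}, we express the Fourier coefficients in $z$ through residues. Let
$$
g_{a,b}(\tau):=2\pi\ii\Res_{z=a\tau+b}f_{r,d}(z;\tau)w^{-m},\qquad g_a:=\sum_{b:\,(a,b)\in\mathcal T_r}g_{a,b}.
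$$
The function $f_{r,d}\,w^{-m}q^{-n}$ has period $1$ in both variables, so $g_aq^{-n}$ has period $1$. The double series defining $c(m,n)$ converges for $0<\im z<y/r$, since there are no poles in this region. We move the contour in $z$ upwards through the lines $\im z\in\frac1{2r}+\Z$, which Lemma \ref{lem:H} (2) allows. This gives
\begin{equation}\label{ressum}
-c(m,n)=\int_\ii^{\ii+1}\int_{\frac\ii{2r}}^{\frac\ii{2r}+1}f_{r,d}\,w^{-m}q^{-n}\,dz\,d\tau=\sum_{a>0}\int_\ii^{\ii+1}g_a(\tau)q^{-n}d\tau .
\end{equation}
The same lemma shows that $g_a\ll_{a,m}|q|^{ra^2/2-ma-r/4}$ as $y\to\infty$. So the $a$th term of \eqref{ressum} vanishes unless $\frac r2a^2-ma\leq n+\frac r4$.

For $\tau\in\mathcal E$, distinct points of $\CP_\tau$ have distance at least $\sqrt y/r^2$. We compute the residues on circles of half this radius and use \eqref{minor}. This yields $g_{a,b}\ll_{m,\varepsilon}y^{3/4-\varepsilon}e^{-a^2y}$, and therefore
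$$
\sum_{(a,b)\in\mathcal T_r}|g_{a,b}(\tau)|\ll_{m,\varepsilon}y^{\frac14-\varepsilon}\qquad(\tau\in\mathcal E).
$$
Hence \eqref{circle} applies to each $g_a$, and \eqref{kterm} holds for $\sum|g_{a,b}|$. We obtain the absolutely convergent series
\begin{equation}\label{Fordsum}
c(m,n)=-\sum_{k=1}^\infty\sum_h\sum_{(a,b)}\int_{\mathcal C_{h,k}}g_{a,b}(\tau)q^{-n}d\tau,
\end{equation}
for either of the two ranges of $(a,b)$ in Theorem \ref{th:betti}.

It remains to evaluate the integrals. Put $\alpha:=-ah-bk$ and $z'=\alpha T+\beta$. Then $z=-\alpha/k+\beta J$, and the point $z=a\tau+b$ corresponds to $\beta=a/k$. For $u=3\alpha\rho+\ii v$ we have
$$
-\frac{M_rz'^2}T+3z'\ip\rho u-TQ(u)=TQ(v)+3\ii\beta\ip\rho v-M_\br(\alpha^2T+2\alpha\beta)-\frac{M_r\beta^2}T .
$$
We apply \eqref{trans} with $\alpha-\varepsilon$ and let $\varepsilon\to0^+$ through irrational values, using Lemma \ref{lem:limit}. We then insert \eqref{phi} at $z'=\alpha\tau'+(\beta-\alpha h'/k)$. Since $\tau-h/k=-1/(k^2T)$, the result is
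\begin{multline}\label{onFord}
f_{r,d}\,w^{-m}q^{-n}=\frac1{\sqrt{-\ii T}}\sum_{\br,\bd,\lambda}e\!\left(\frac{m\alpha-nh-(\lambda+M_\br\alpha^2)h'}k\right)\phi^\alpha_{\br,\bd,\lambda}\!\left(\beta-\frac{\alpha h'}k\right)\\
\times\int_VG^{h,k}_{\br,\bd}(3\alpha^-\rho+\ii v)\,e^{-6\pi\beta\ip\rho v}\,e\!\left(\frac N{k^2T}-(\lambda-Q(v))T\right)dv,
\end{multline}
with $N$ as in \eqref{R}.

Let $\beta$ lie on a small fixed circle around $a/k$. Then $z'\notin\CP_{\tau'}$ whenever $\im T>\frac12$, so the series over $\lambda$ converges absolutely and uniformly for $\im T=1$. On this line, the function $e^{-6\pi\beta\ip\rho v}e(TQ(v))$ has $|\cdot|_*$-norm $O(|T|)$, while $|T|^{-1/2}|d\tau|\ll|T|^{-5/2}|dT|$. By Lemma \ref{lem:limit} we may therefore integrate over $\mathcal C_{h,k}$ first. With $s=-\ii T$, the standard integral for the $I$-Bessel function gives, for $\sigma>0$ and all real $\lambda$,
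\begin{align}
\int_{\mathcal C_{h,k}}(-\ii T)^{1-\sigma}e\left(\frac N{k^2T}-\lambda T\right)d\tau
&=\frac1{\ii k^2}\int_{1-\ii\infty}^{1+\ii\infty}e^{2\pi\lambda s+\frac{2\pi N}{k^2s}}\frac{ds}{s^{\sigma+1}}\label{Bessel}\\
&=2\pi k^{\sigma-2}\,\mathcal I_{\sigma,k}(\lambda,N).\notag
\end{align}
Now $dz=J\,d\beta$ and $2\pi\ii J=-2\pi/(ks)$. So \eqref{Bessel} with $\sigma=\frac52$ yields
$$
\int_{\mathcal C_{h,k}}g_{a,b}(\tau)q^{-n}d\tau=-\frac{4\pi^2}{\sqrt k}\Res_{\beta=a/k}\CR^{h,k}_{5/2}(\alpha,\beta).
$$
Together with \eqref{Fordsum}, this proves Theorem \ref{th:betti}.

For Theorem \ref{th:roots}, let $g(\tau)$ be the constant term of $f_{r,d}$ at $z=x$, or $2\pi\ii$ times its residue there. Cauchy's formula on a circle of radius $\asymp_x\sqrt y$ and \eqref{minor} show that \eqref{circle} applies. The derivation of \eqref{onFord} is valid for $(a,b)=(0,x)$ and $m=0$. The residue is then treated as above. The constant term at $z=x$ equals the constant term at $\beta=0$, and for it we use \eqref{Bessel} with $\sigma=\frac32$. \qed

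\section{Asymptotic formulas for $b_{2j}(\CM)$}\label{sec:asymp}

\subsection{The dominant cusp}
Let $y$ be small, and put $L:=\log^2(1/y)$. We take $(h,k,h')=(0,1,0)$, so that $\tau'=T=-1/\tau$, $z'=z/\tau$, and $\psi_{0,1}=\ii$.

\begin{lemma}\label{lem:major}
If $|\re\tau|\leq y$, $|z'|\ll L$, and $\delta(z';\tau')\gg1$, then
$$
f_{r,d}(z;\tau)=-\frac{\sqrt{-\ii\tau}}{2r^{3/2}}\,e\left(\frac r{8\tau}\right)\left(\frac1{\sin(\pi rz')}+O(\sqrt y\,L)\right).
$$
\end{lemma}

\begin{proof}
We use \eqref{trans} with an irrational $\alpha\in[-2\sqrt y,-\sqrt y]$, for which $H^\alpha=H^0$. Slope semistable sheaves on $\bP^2$ have non-negative discriminant, and the discriminant vanishes only for the bundles $\mathcal O(l)^{\oplus s}$. Hence $e(sT/8)H_{s,d'}(z';T)$ is a power series in $e(T/(2s))$. Its constant term is $0$ if $s\nmid d'$, and otherwise it is
$$
E_s:=e(sz'/2)\prod_{j=1}^s(e(jz')-1)^{-1}\ll1 .
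$$
By Lemma \ref{lem:H} (2), this power series is bounded by $e^{O(L)}$ on the line $\im T=CL$. Cauchy's estimates show that, for $\im T\asymp1/y$, its non-constant terms contribute $O(e^{-1/(Cy)})$.

On the contour in \eqref{trans}, each factor of the kernel is $O(y^{-1/2})$. Rescaling $v$ by $\sqrt y$ shows that all the integrals are $O(1)$, so only $\bd=0$ matters. In that case $G^{0,1}_{\br,0}(u)=(-1)^r\ii^\ell r^{-1/2}\oK_{\br,d}(u)$, and the $i$th factor of $\oK_{\br,d}(u)$ is $\frac\ii{2\pi(u_i-u_{i+1})}+O(1)$. By the same rescaling, the integral equals $(-1)^{r+\ell-1}\ii r^{-1/2}\pi_\br+O(\sqrt yL)$, where
$$
\pi_\br:=\int_Ve(-TQ(u))\prod_{i<\ell}\frac1{2\pi(u_i-u_{i+1})}\,dv .
$$

By Cauchy's Theorem and scaling, $\pi_\br$ depends neither on $\alpha<0$ nor on $T$. We take $T=\ii/(2\pi)$. If $X$ is a Brownian bridge on $[0,r]$, then $e^{Q(u)}$ is the expectation of $\exp(\sum_{i<\ell}(u_i-u_{i+1})X_{R_i})$. Since $\re(u_i-u_{i+1})>0$, Laplace inversion shows that $\pi_\br$ is the probability that $X_{R_1},\dots,X_{R_{\ell-1}}$ are all positive. Almost surely, exactly one of $X_{R_0},\dots,X_{R_{\ell-1}}$ is minimal. So the $\pi_\br$ add up to $1$ over the $\ell$ cyclic shifts of $\br$, as in Spitzer's lemma \cite{Sp}. It follows that $\sum_\br(-1)^{\ell-1}\pi_\br\prod_iE_{r_i}$ is the coefficient of $Y^r$ in $\log\sum_{s\geq0}E_sY^s$. By Euler's identity,
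$$
\log\sum_{s\geq0}E_sY^s=\sum_{s\geq1}\frac{(-1)^{s-1}Y^s}{2\ii s\sin(\pi sz')}.
$$
Since $e(-M_rz'^2/T)=1+O(yL^2)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:asymp}}
Put $\mu:=D/2-j\geq0$, $y:=r/\sqrt{8j}$, and $\Psi(z):=2\ii\sin(\pi z)f_{r,d}(z;\tau)$. By \eqref{Omega}, $\Psi$ has no real poles, and
$$
b_{2j}(\CM)=\int_{\ii y-\frac12}^{\ii y+\frac12}F(\tau)\,q^{-(n-\mu/r)}d\tau,\qquad F(\tau):=q^{-\mu/r}\int_0^1\Psi(z)w^\mu dz .
$$
Note that $n-\mu/r=j/r+O(1)$.

Let $a_1:=\frac1r+\frac1{2r^2}$. The only points of $\CP_\tau$ with $0<\im z\leq a_1y$ are $(\tau+l)/r$ with $l\in\Z$. They are at most simple poles of \eqref{f}, because for generic $t$ only the factor $\vartheta(rz)$ for $\ell=1$ and the single denominator of the kernel for $\ell=2$ can vanish there. Hence
\begin{equation}\label{Fshift}
F(\tau)=2\pi\ii\sum_{l=0}^{r-1}e\left(\frac{\mu l}r\right)\Res_{z=(\tau+l)/r}\Psi(z)+\int_{a_1\tau-\frac12}^{a_1\tau+\frac12}\Psi(z)\,e\left(\mu\left(z-\frac\tau r\right)\right)dz .
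\end{equation}
Here $\mu$ enters only through factors of modulus at most $1$, which makes the following estimates uniform in $D$. We compute the residues on circles of radius $\asymp y$. Then $\Psi$ is needed only at distance $\gg y$ from $\CP_\tau$.

First let $y\leq|\re\tau|\leq\frac12$. By Dirichlet's approximation theorem there is a fraction $h/k$ with $|J|^2\leq2y$. In this range we also have $|J|^2\geq2y^2$. Thus $\frac12\leq\im T\leq\frac1{2y}$ and $|T|\leq\frac1y$, and Lemma \ref{lem:f} gives $F(\tau)\ll y^{-C}e^{\pi r/(8y)}$. This range contributes $O(j^Ce^{\frac34\pi\sqrt{2j}})$ to $b_{2j}(\CM)$.

Now let $|\re\tau|\leq y$ and $h/k=0/1$. For $z=a\tau+x$ with $a,x\in\R$ we have $\alpha_0=-x$ in Lemma \ref{lem:f}. So the residues with $l\neq0$, and the part $|x|\geq yL$ of the integral in \eqref{Fshift}, are $\ll y^{-C}e^{-L/C}|e(\frac r{8\tau})|$. On the remaining part, Lemma \ref{lem:major} gives
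$$
\Psi(z)=\frac{\pi(-\ii\tau)^{3/2}}{r^{3/2}}\,e\left(\frac r{8\tau}\right)\left(\frac{z'}{\sin(\pi rz')}+O(\sqrt yL^2)\right).
$$
For the main term we extend the integral to the whole line $a_1\tau+\R$, with negligible error. If $\mu>0$, we move this line upwards and collect the residues $(-1)^ll/(\pi r^2)$ of $z'/\sin(\pi rz')$ at $z'=l/r$. The case $\mu=0$ follows by continuity of the integral in $\mu$. We obtain
$$
F(\tau)=\frac{2\pi(-\ii\tau)^{5/2}}{r^{7/2}}\,e\left(\frac r{8\tau}\right)\left(\frac1{(1+q^{\mu/r})^2}+O(\sqrt yL^3)\right).
$$

Finally write $-\ii\tau=y(1+\ii\xi)$ with $|\xi|\leq1$. Then
$$
e\left(\frac r{8\tau}\right)q^{-j/r}=\exp\left(\pi\sqrt{2j}-\frac{\pi r}{4y}\cdot\frac{\xi^2}{1+\ii\xi}\right).
$$
Moreover $(1+q^{\mu/r})^{-2}=(1+e^{-2\pi\mu y/r})^{-2}+O(|\xi|)$, uniformly in $\mu\geq0$. Integration over $\xi$ now gives
$$
b_{2j}(\CM)=4\pi\left(\frac yr\right)^4e^{\pi\sqrt{2j}}\left(\left(1+e^{-2\pi\mu y/r}\right)^{-2}+O(\sqrt yL^3)\right).
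$$
Since $y/r=1/\sqrt{8j}$, this is the claim. \qed

\end{document}
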